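# A short proof of the recollement theorem for skew-gentle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Chen proved that, in every characteristic, the derived category of a skew-gentle algebra is a recollement of the derived categories of a gentle algebra and of a product of hereditary algebras of type $\mathbb A$. We give a one-page proof. Cutting each path at its last special loop shows that the relevant ideal is projective. The paths joining two special loops are the matrix units of the corner algebra.

## 1. The theorem

Let $k$ be any field. Quivers are finite, paths are composed from left to right, and $1_i$ is the trivial path at a vertex $i$. We write $\mathscr D(R)$ for the unbounded derived category of all left $R$-modules.

A quiver $Q$ with a set $I$ of paths of length two is a *gentle pair* if the following hold.

- **(G1)** At most two arrows start, and at most two arrows end, at each vertex.
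- **(G2)** For each arrow $a$, there is at most one arrow $b$ such that $ab$ is a path not in $I$, and at most one arrow $c$ such that $ca$ is a path not in $I$.
- **(G3)** The same holds with "in $I$" in place of "not in $I$".
- **(G4)** The algebra $A(Q,I)=kQ/\langle I\rangle$ is finite dimensional.

Let $(Q,I)$ be a gentle pair. Form a quiver $Q'$ by adding to $Q$ a set $Sp$ of loops, called *special*, and put $I'=I\cup\{\varepsilon^2:\varepsilon\in Sp\}$. If $(Q',I')$ is also a gentle pair, then
$$A=A(Q,I,Sp)=kQ'/\langle\, I,\ \varepsilon^2-\varepsilon\ (\varepsilon\in Sp)\,\rangle$$
is a *skew-gentle algebra* [GP].

Distinct special loops $\varepsilon,\delta$ lie at distinct vertices, since otherwise the powers of $\varepsilon\delta$ would contradict (G4) for $(Q',I')$. So the special loops are pairwise orthogonal idempotents of $A$. Put
$$e=\sum_{\varepsilon\in Sp}\varepsilon .$$

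**Theorem** (Y. Chen [C, Theorem 1.1]). *Let $A=A(Q,I,Sp)$ be a skew-gentle algebra with $Sp\ne\emptyset$.*

**(a)** *There is a recollement*
$$\mathscr D(A/AeA)\ \ \begin{matrix}\xleftarrow{\quad i^*\quad}\\ \xrightarrow{\ i_*=i_!\ }\\ \xleftarrow{\quad i^!\quad}\end{matrix}\ \ \mathscr D(A)\ \ \begin{matrix}\xleftarrow{\quad j_!\quad}\\ \xrightarrow{\ j^!=j^*\ }\\ \xleftarrow{\quad j_*\quad}\end{matrix}\ \ \mathscr D(eAe),$$
*where*
$$\begin{aligned}
i^*&=A/AeA\otimes^{\mathbf L}_A-, & i_*&=A/AeA\otimes^{\mathbf L}_{A/AeA}-, & i^!&=\mathbf R\mathrm{Hom}_A(A/AeA,-),\\
j_!&=Ae\otimes^{\mathbf L}_{eAe}-, & j^*&=eA\otimes^{\mathbf L}_A-, & j_*&=\mathbf R\mathrm{Hom}_{eAe}(eA,-).
\end{aligned}$$

**(b)** *The algebra $A/AeA$ is isomorphic to the gentle algebra $A(Q,I)$.*

**(c)** *The indecomposable direct factors of $eAe$ are path algebras of linearly oriented quivers of type $\mathbb A_n$ with $n\ge1$. In particular, they are hereditary.*

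**The choice of $e$.** In [C], a vertex $i$ carrying a special loop $\varepsilon$ is split into two vertices $i^+$ and $i^-$. These correspond to the two idempotents $\varepsilon$ and $1_i-\varepsilon$, and $e$ is defined there as the sum of the idempotents labelled $i^-$.

The labelling does not matter. Since $(1_i-\varepsilon)^2-(1_i-\varepsilon)=\varepsilon^2-\varepsilon$, the substitution $\varepsilon\mapsto 1_i-\varepsilon$, fixing all vertices and all other arrows, is an involutive automorphism of $A$. For any labelling, a product of these automorphisms carries our $e$ to the idempotent of [C]. So the two formulations are equivalent.

### Previous work

X. Chen and M. Lu [CL, Theorem 3.5] proved that $A$ and $A(Q,I)$ are singularly equivalent. They remove the vertices $i^-$ one at a time, with a case analysis of the quiver near each vertex.

The theorem above is due to Y. Chen [C], who states it over an algebraically closed field. Hers is the only earlier proof that I know. It uses the split quiver, in which some zero relations become anticommutativity relations. After a seven-part lemma on paths [C, Lemma 4.2], it determines all four Peirce components
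$$eAe,\qquad eA(1-e),\qquad (1-e)Ae,\qquad (1-e)A(1-e)$$
and analyses the pairing of the two bimodules [C, 4.3–4.7]. It then applies a criterion of Koenig and Nagase [KN].

### What is new

The proof is new. It stays in the defining presentation of $A$, where (b) is immediate. Parts (a) and (c) come from two explicit isomorphisms, (3) and (4) below, each read off from the path basis. There is no split quiver, no computation of the three Peirce components involving $1-e$, no induction and no case analysis. The argument works over every field.

The tools are classical. The path basis is an easy instance of Bergman's diamond lemma [B], and we prove it directly. Threads are the nontrivial permitted threads of [AG]. Burban and Drozd [BD, §2] also describe skew-gentle algebras by triangular matrices attached to maximal paths; we do not use their description.

The only homological input is the following standard fact, which [C] also uses. See [CPS, §2.1] and [AKL, Example 4.5]. Its formal proof is recalled in the appendix.

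**Fact.** *Let $e$ be an idempotent of a $k$-algebra $A$. Suppose that $AeA$ is stratifying, meaning that the multiplication map $Ae\otimes_{eAe}eA\to AeA$ is bijective and $\mathrm{Tor}_n^{eAe}(Ae,eA)=0$ for all $n>0$. Then the six functors in* (a) *form a recollement.*

## 2. The proof

Write $J=AeA$ and $C=eAe$. Call a path of $Q'$, possibly trivial, *reduced* if it has no subpath in $I'$.

**Lemma.** *The reduced paths form a basis of $A$. Moreover, for each $\varepsilon\in Sp$:*

1. *The reduced paths with last arrow $\varepsilon$ form a basis of $A\varepsilon$. Those with first arrow $\varepsilon$ form a basis of $\varepsilon A$.*
2. *If $p\varepsilon$ and $\varepsilon q$ are reduced paths, then $p\varepsilon q$ is reduced, and it is their product in $A$.*

*Proof.* Define a linear map $\rho:kQ'\to kQ'$ on paths as follows. If $p$ has a subpath in $I$, put $\rho(p)=0$. Otherwise, let $\rho(p)$ be the reduced path obtained by shortening each maximal run $\varepsilon\cdots\varepsilon$ of a special loop to a single $\varepsilon$. Then $p=\rho(p)$ in $A$, so the reduced paths span $A$.

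The paths in $I$ contain no special loops, so $p\varepsilon^2q$ has a subpath in $I$ exactly when $p\varepsilon q$ does. Hence $\rho$ kills every $p(\varepsilon^2-\varepsilon)q$. It also kills every $prq$ with $r\in I$, so it kills the defining ideal of $A$. Since $\rho$ fixes the reduced paths, they are linearly independent in $A$.

Statement (1) follows because $\rho(p)$, when nonzero, has the same first and last arrows as $p$. Statement (2) holds because the paths in $I'$ have length two and $\varepsilon^2=\varepsilon$ in $A$. ∎

**Proof of (b).** Since $\varepsilon=\varepsilon e$, the ideal $J$ is generated by the special loops. Setting them equal to zero in the presentation of $A$ leaves $kQ/\langle I\rangle$. ∎

**Proof of (a).** We have $J=\sum_\varepsilon A\varepsilon\cdot\varepsilon A$. By (1) and (2), the reduced paths containing a special loop form a basis of $J$.

Call a reduced path a *tail* if its first arrow is special and no later arrow is. Cut a basis path of $J$ at its last special loop. This writes it uniquely as $p\varepsilon q$, with $p\varepsilon$ reduced and $\varepsilon q$ a tail. By (2), every such pair $(p\varepsilon,\varepsilon q)$ occurs. So, by (1), the homomorphism of left $A$-modules
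$$\bigoplus_{\text{tails }\varepsilon q}A\varepsilon\ \longrightarrow\ J,\qquad x\longmapsto xq\ \text{ on the summand indexed by }\varepsilon q, \tag{3}$$
maps a basis bijectively onto a basis. It is therefore an isomorphism.

For $X=A\varepsilon$, the $C$-module $eX=C\varepsilon$ is projective and the multiplication map $Ae\otimes_C eX\to X$ is bijective. Both properties pass to direct sums, so by (3) they hold for $X=J$. As $eJ=eA$, this says that $eA$ is projective over $C$ and that $Ae\otimes_C eA\to J$ is bijective. Thus $J$ is stratifying, and the Fact gives (a). ∎

**Proof of (c).** Say that an arrow $b$ of $Q'$ *follows* an arrow $a$ if $ab$ is a reduced path. By (G2) for $(Q',I')$, each arrow follows at most one arrow and is followed by at most one arrow. This relation has no cycles, because a cycle would give arbitrarily long reduced paths, contrary to (G4). Hence the arrows of $Q'$ are partitioned into finite sequences, called *threads*, whose segments are exactly the nontrivial reduced paths.

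By (1), the algebra $C=\bigoplus_{\varepsilon,\delta\in Sp}(\varepsilon A\cap A\delta)$ has as a basis the segments whose first and last arrows are special. Let $\varepsilon_1,\dots,\varepsilon_{n(w)}$ be the special loops of a thread $w$, in order. For $r\le s$, let $E^w_{rs}$ be the segment with first arrow $\varepsilon_r$ and last arrow $\varepsilon_s$, so that $E^w_{rr}=\varepsilon_r$. By (2),
$$E^w_{rs}E^w_{st}=E^w_{rt}.$$
Every other product of two basis elements is zero, because distinct special loops are orthogonal. These are the multiplication rules for matrix units. Therefore
$$eAe\ \cong\prod_{w:\ n(w)\ge1}T_{n(w)}(k), \tag{4}$$
where $T_n(k)$ is the algebra of upper triangular $n\times n$ matrices. Finally, $T_n(k)$ is the path algebra of $1\to2\to\cdots\to n$, which is indecomposable and hereditary. ∎

## 3. Complements

Nothing in this section is needed for the theorem.

**An example.** Let $Q$ be the cycle $1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}1$, with $I=\{ab,bc,ca\}$. Add special loops $\varepsilon$ at $1$ and $\delta$ at $2$. The only thread is $c\,\varepsilon\,a\,\delta\,b$. It has $15$ segments, so $\dim A=15+3=18$.

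The tails are $\varepsilon,\ \varepsilon a,\ \delta,\ \delta b$. Hence $J\cong(A\varepsilon)^2\oplus(A\delta)^2$, which has dimension $2\cdot2+2\cdot4=12$. This agrees with $\dim A(Q,I)=6$. The algebra $eAe\cong T_2(k)$ has basis $\varepsilon,\ \varepsilon a\delta,\ \delta$.

**Where gentleness is used.** The proofs of (a) and (b) work for any set $I$ of paths of length two in $Q$, provided the special loops lie at distinct vertices. Part (c) needs in addition only (G2) and (G4) for $(Q',I')$.

**The bimodule $J$.** For its applications, [C] also proves that $J$ has projective dimension at most one as an $A$-bimodule [C, Proposition 4.8(b) and its proof]. We can write down a resolution.

By (4), $C$ is a path algebra with vertex set $Sp$. It has one arrow $\varepsilon\to\delta$ for each pair of successive special loops on a thread. Its standard bimodule resolution is
$$0\to\bigoplus_{\varepsilon\to\delta}C\varepsilon\otimes_k\delta C\to\bigoplus_{\varepsilon\in Sp}C\varepsilon\otimes_k\varepsilon C\to C\to0 .$$
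We showed that $eA$ is a projective left $C$-module. Cutting at the first special loop instead of the last shows that $Ae$ is a projective right $C$-module. So $Ae\otimes_C-\otimes_CeA$ is exact, and applying it gives the projective bimodule resolution
$$0\to\bigoplus_{\varepsilon\to\delta}A\varepsilon\otimes_k\delta A\to\bigoplus_{\varepsilon\in Sp}A\varepsilon\otimes_k\varepsilon A\to J\to0 .$$

## Appendix: the standard proof of the Fact

Put $J=AeA$. The functor $i_*$ is restriction of scalars, and $j^*X=eX=\mathrm{Hom}_A(Ae,X)$. The pairs $(i^*,i_*)$, $(i_*,i^!)$, $(j_!,j^*)$ and $(j^*,j_*)$ are derived tensor–Hom adjunctions.

Since $eA\otimes_AAe=eAe$, the unit $\mathrm{id}\to j^*j_!$ and the counit $j^*j_*\to\mathrm{id}$ are invertible. So $j_!$ and $j_*$ are fully faithful. Since $e\in J$, we have $j^*i_*=0$, and then $i^*j_!=0$ and $i^!j_*=0$ by adjunction.

The hypothesis says that $Ae\otimes^{\mathbf L}_{eAe}eA\cong J$ via multiplication. Thus $j_!j^*\cong J\otimes_A^{\mathbf L}-$ and $j_*j^*\cong\mathbf R\mathrm{Hom}_A(J,-)$. The exact sequence $0\to J\to A\to A/J\to0$ now gives the two required triangles
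$$j_!j^*X\to X\to i_*i^*X\to j_!j^*X[1],\qquad i_*i^!X\to X\to j_*j^*X\to i_*i^!X[1].$$

For $X=i_*Y$, the first triangle shows that the unit $i_*Y\to i_*i^*i_*Y$ is invertible. Its inverse is $i_*$ applied to the counit $i^*i_*Y\to Y$. Restriction of scalars reflects isomorphisms, so this counit is invertible, and $i_*$ is fully faithful. ∎
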